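# A short proof of the Auslander–Iyama correspondence for exact dg categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiaofa Chen proved that connective $d$-Auslander exact dg categories are classified by $d$-cluster tilting pairs. We give a short proof for all $d\ge 0$, with no additional hypotheses. The known proofs build coresolutions by induction along projective resolutions, using a horseshoe lemma. We replace these constructions by one inclusion of extension-closed subcategories, which need only be checked on shifts of projective objects.

## 1. Introduction

### 1.1. The theorem

Fix a commutative ring $k$ and an integer $d\ge0$, and put $m=d+1$. All dg categories are small and $k$-linear. A dg category is *connective* if its Hom complexes have no positive cohomology, and *additive* if its $H^0$ is additive. Quasi-equivalences, written $\simeq$, may be zigzags. The following definitions are those of [C1].

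An extriangulated category is *$d$-Auslander* if it has enough projectives, $\mathbb E^{m+1}=0$, and it has dominant dimension at least $m$. The last condition means that every projective $P$ admits conflations
$$Y^j\to I^j\to Y^{j+1}\quad(0\le j<m),\qquad Y^0=P,\quad I^j\text{ projective-injective}.\tag{1}$$
When there are enough projectives, one has the dimension shift $\mathbb E^{i+1}(X,-)\cong\mathbb E(\Omega^iX,-)$ [GNP]. So the first two conditions together say that every object $X$ admits conflations
$$X_{j+1}\to P_j\to X_j\quad(0\le j<m),\qquad X_0=X,\quad P_j\text{ and }X_m\text{ projective}.\tag{2}$$
An exact dg category $\mathcal A$ is *$d$-Auslander* if $H^0(\mathcal A)$ is.

For a connective exact dg category $\mathcal A$, let $\overline{\mathcal A}$ be the full dg subcategory of its dg derived category $\mathcal D^b_{dg}(\mathcal A)$ on the closure of $H^0(\mathcal A)$ under kernels of retractions. Call $\mathcal A$ and $\mathcal B$ *equivalent*, written $\mathcal A\sim\mathcal B$, if $\overline{\mathcal A}\simeq\overline{\mathcal B}$.

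A *pair* $x=(\mathcal P,\mathcal I)$ consists of a connective additive dg category $\mathcal P$ and a full additive dg subcategory $\mathcal I$, closed under summands in $H^0(\mathcal P)$. Let $\mathcal A^{(n)}_x$ be the full dg subcategory of $\operatorname{pretr}(\mathcal P)$ on
$$(\mathcal P*\Sigma\mathcal P*\cdots*\Sigma^n\mathcal P)\cap\ker\operatorname{Ext}^{\ge1}(-,\mathcal I).$$
The pair is *$d$-cluster tilting* if $H^0(\mathcal I)$ is covariantly finite in $H^0(\mathcal A_x^{(d)})$.

Let $\mathcal Q_x$ and $\mathcal J_x$ be the full dg subcategories of $\mathcal A_x^{(m)}$ on the direct summands in $H^0(\mathcal A_x^{(m)})$ of objects of $\mathcal P$ and of $\mathcal I$, respectively. Two $d$-cluster tilting pairs are *equivalent*, written $x\sim y$, if some quasi-equivalence $\mathcal Q_x\simeq\mathcal Q_y$ restricts to $\mathcal J_x\simeq\mathcal J_y$.

**Theorem** (Chen [C1, Theorem 3.7]). *There is a bijection between*

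1. *equivalence classes of connective $d$-Auslander exact dg categories, and*
2. *equivalence classes of $d$-cluster tilting pairs.*

*It sends $\mathcal A$ to the pair $\Phi(\mathcal A)$ formed by its full dg subcategories of projectives and of projective-injectives. Its inverse sends $x$ to $\Psi(x)=\tau_{\le0}\mathcal A_x^{(m)}$.*

### 1.2. Earlier proofs, and what is new

The theorem extends Iyama's higher Auslander correspondence [I]. The case $d=0$ is in [C2]; in that case the passage from pairs to categories was known to Fang, Gorsky, Palu, Plamondon and Pressland [FGPPP]. I know of two proofs for general $d$: the original one, and the one contained in Chen's generalization to Auslander–Gorenstein categories [C3].

The main difficulty is to prove two statements about a $d$-Auslander category $\mathcal A$:

- **(A)** the pair $\Phi(\mathcal A)$ is $d$-cluster tilting;
- **(B)** every object of $\mathcal A^{(m)}_{\Phi(\mathcal A)}$ lies in $\overline{\mathcal A}$.

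Both proofs use a separate induction along a resolution for each statement. Each step forms a homotopy pushout, applies the horseshoe lemma, and records the length of the remaining coresolution. See [C1, Remark 3.4, Lemma 3.11, Proposition 3.13] and [C3, §2]. Silberberg's recent description of reduced algebraic $d$-Auslander categories [S, §3] also uses an induction of this kind.

**What is new here is the proof.** Let $\mathcal C\subseteq\mathcal D^b(\mathcal A)$ be the image of $H^0(\mathcal A)$, with projectives $\mathcal P$ and projective-injectives $\mathcal I$. Let $\mathcal N$ be the extension closure of $\bigcup_{i\ge1}\Sigma^i\mathcal I$. Then
$$\mathcal P*\Sigma\mathcal P*\cdots*\Sigma^m\mathcal P\ \subseteq\ \mathcal C*\mathcal N.$$
Indeed, the right side is extension-closed because $\operatorname{Hom}(\mathcal C,\Sigma\mathcal N)=0$, and it contains each factor on the left by (1). Both (A) and (B) can be read off from this inclusion.

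The two inductions therefore disappear, as does the extriangulated horseshoe lemma [C1, Lemma 2.2], whose proof uses idempotent completions. We also avoid three further steps of [C1]:

- proving that $\overline{\mathcal A}$ is again $d$-Auslander (Proposition 3.9);
- the diagram argument for closure under kernels of retractions (Proposition 3.10);
- computing the derived category of $\Psi(x)$ (Proposition 3.12(3)).

The octahedral axiom enters our argument only through the associativity of $*$.

Lemmas 1 and 2 below are standard in the theory of weight structures and silting [Bo, AI], and we include their proofs. The class $\mathcal C*\mathcal N$ is modelled on Auslander–Buchweitz approximation [AB] and on silting reduction [IY]. A factorization similar to the one in Lemma 3(c) occurs in [S, §2.3]. The easier direction, Proposition 5, follows [C1] except in its treatment of direct summands.

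### 1.3. Foundations

We use three general facts about dg categories. They underlie the statement of the theorem, and both earlier proofs also take them as given. None involves dominant or global dimension. No result of [C1], [C2] or [C3] is used.

**(F1)** [C4] Let $\mathcal B$ be an extension-closed full dg subcategory of a pretriangulated dg category. Then $\mathcal B$ and $\tau_{\le0}\mathcal B$ inherit exact structures. In the resulting extriangulated category $H^0(\mathcal B)$, we have $\mathbb E(X,Y)=\operatorname{Hom}(X,\Sigma Y)$, and the conflations are the triangles with all three terms in $\mathcal B$.

**(F2)** [C4, Theorem 6.1 and Proposition 6.23], see also [C5, Theorem A]. For a connective exact dg category $\mathcal A$, the canonical morphism $F\colon\mathcal A\to\mathcal D^b_{dg}(\mathcal A)$ induces isomorphisms on $H^i$ of Hom complexes for $i\le0$. It identifies $H^0(\mathcal A)$, as an extriangulated category, with an extension-closed subcategory of $\mathcal D^b(\mathcal A)=H^0(\mathcal D^b_{dg}(\mathcal A))$. Moreover, $\mathbb E^i(X,Y)\cong\operatorname{Hom}(FX,\Sigma^iFY)$ for $i\ge1$.

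**(F3)** [BK] A quasi-fully faithful morphism from $\mathcal P$ to a pretriangulated dg category extends to a quasi-fully faithful morphism on $\operatorname{pretr}(\mathcal P)$. Hence $\mathcal A^{(n)}_{(\mathcal P,\mathcal I)}$ can be computed, up to quasi-equivalence, in any pretriangulated dg category into which $\mathcal P$ maps quasi-fully faithfully.

## 2. Three lemmas

In Sections 2 and 3, $\mathcal T$ is an arbitrary triangulated category. Subcategories are full, contain $0$, and are closed under isomorphisms and finite direct sums. They need not be closed under summands.

We write $\mathcal X*\mathcal Y$ for the objects $Z$ admitting a triangle $X\to Z\to Y\to\Sigma X$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. This operation is associative [BBD, 1.3.10]. For a subcategory $\mathcal S$, put
$$\mathcal S_{[n]}=\mathcal S*\Sigma\mathcal S*\cdots*\Sigma^n\mathcal S,\qquad \mathcal S_{[\infty]}=\bigcup_{n\ge0}\mathcal S_{[n]},$$
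$${}^\perp\mathcal S=\{X\mid \operatorname{Hom}(X,\Sigma^i\mathcal S)=0\text{ for all }i\ge1\}.$$
The subcategory ${}^\perp\mathcal S$ is closed under extensions and summands. The long exact Hom sequence gives
$$\operatorname{Hom}({}^\perp\mathcal S,\Sigma^i\mathcal S_{[\infty]})=0\qquad(i\ge1).\tag{3}$$
We call $\mathcal S$ *presilting* if $\mathcal S\subseteq{}^\perp\mathcal S$.

The closure of $\mathcal S$ under kernels of retractions is
$$\overline{\mathcal S}=\{X\mid X\oplus S\in\mathcal S\text{ for some }S\in\mathcal S\}.$$
To see that this class is closed, suppose that $X\oplus X'\cong X''$ and that $S'$, $S''$, $X'\oplus S'$ and $X''\oplus S''$ lie in $\mathcal S$. Then $S=X'\oplus S'\oplus S''$ works for $X$.

**Lemma 1.** *If $\mathcal X$ and $\mathcal Y$ are extension-closed and $\operatorname{Hom}(\mathcal X,\Sigma\mathcal Y)=0$, then $\mathcal X*\mathcal Y$ is extension-closed. In particular, if $\mathcal S$ is presilting, then $\mathcal S_{[n]}$ is extension-closed for $0\le n\le\infty$.*

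*Proof.* Every triangle $Y\to Z\to X\to\Sigma Y$ with $X\in\mathcal X$ and $Y\in\mathcal Y$ splits, so $\mathcal Y*\mathcal X\subseteq\mathcal X*\mathcal Y$. Hence
$$\mathcal X*\mathcal Y*\mathcal X*\mathcal Y\subseteq\mathcal X*\mathcal X*\mathcal Y*\mathcal Y=\mathcal X*\mathcal Y.$$
A presilting $\mathcal S$ is extension-closed, since extensions between its objects split. Now apply the first statement and (3) inductively to $\mathcal S_{[n]}=\mathcal S*\Sigma\mathcal S_{[n-1]}$, and take the increasing union. ∎

**Lemma 2.** *If $\mathcal S$ is presilting, then $\mathcal S_{[\infty]}\cap{}^\perp\mathcal S\subseteq\overline{\mathcal S}$.*

*Proof.* Let $X\in\mathcal S_{[n]}\cap{}^\perp\mathcal S$. The case $n=0$ is trivial. For $n\ge1$, take a triangle $X'\to S\to X\to\Sigma X'$ with $S\in\mathcal S$ and $X'\in\mathcal S_{[n-1]}$. Its last map vanishes by (3), so $S\cong X\oplus X'$. Thus $X'\in{}^\perp\mathcal S$. By induction $X'\in\overline{\mathcal S}$, and hence $X\in\overline{\mathcal S}$. ∎

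**Lemma 3.** *Let $\mathcal I\subseteq\mathcal C\subseteq{}^\perp\mathcal I$ be subcategories, with $\mathcal C$ extension-closed. Put $\mathcal W=\mathcal C*\Sigma\mathcal I_{[\infty]}$.*

(a) *$\mathcal W$ is extension-closed.*

(b) *If $X\in{}^\perp\mathcal I$ and $X\in\mathcal W$, then $X\oplus I\in\mathcal C$ for some $I\in\mathcal I$.*

(c) *If $X\in{}^\perp\mathcal I$ and $\Sigma X\in\mathcal W$, then $X$ has a left $\mathcal I$-approximation.*

*Proof.* (a) The subcategory $\mathcal I$ is presilting, so this follows from Lemma 1 and (3).

(b) Take a triangle $M\to C\to X\to\Sigma M$ with $C\in\mathcal C$ and $M\in\mathcal I_{[\infty]}$. Its last map vanishes by (3), so $C\cong X\oplus M$. In particular $M\in{}^\perp\mathcal I$. By Lemma 2, $M\oplus I'\cong I$ for some $I,I'\in\mathcal I$. Then $X\oplus I\cong C\oplus I'\in\mathcal C$.

(c) Take a triangle $\Sigma^{-1}C\to X\xrightarrow{f}M\to C$ with $C\in\mathcal C$ and $M\in\mathcal I_{[\infty]}$. Since $\operatorname{Hom}(\Sigma^{-1}C,\mathcal I)=0$, every map from $X$ to an object of $\mathcal I$ factors through $f$.

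Next take a triangle $M'\to I\to M\to\Sigma M'$ with $I\in\mathcal I$ and $M'\in\mathcal I_{[\infty]}$. Since $\operatorname{Hom}(X,\Sigma M')=0$ by (3), the map $f$ factors as $X\xrightarrow{g}I\to M$. So $g$ is a left $\mathcal I$-approximation. ∎

## 3. The two directions in a triangulated category

For subcategories $\mathcal I\subseteq\mathcal P$ with $\mathcal P$ presilting, put
$$\mathcal E_n=\mathcal E_n(\mathcal P,\mathcal I)=\mathcal P_{[n]}\cap{}^\perp\mathcal I.$$
Then $\mathcal P=\mathcal E_0\subseteq\mathcal E_1\subseteq\cdots$, and each $\mathcal E_n$ is extension-closed by Lemma 1. Extension-closed subcategories carry the extriangulated structure inherited from $\mathcal T$ [NP, Remark 2.18].

**Proposition 4.** *Let $\mathcal C\subseteq\mathcal T$ be extension-closed and $d$-Auslander, with projectives $\mathcal P$ and projective-injectives $\mathcal I$. Suppose that $\mathcal P$ is presilting and $\mathcal C\subseteq{}^\perp\mathcal I$. Then $\mathcal I$ is covariantly finite in $\mathcal E_d$, and $\overline{\mathcal C}=\mathcal E_m$.*

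*Proof.* Let $\mathcal W$ be as in Lemma 3, and let $P\in\mathcal P$. Rotating the triangles (1) gives $\Sigma Y^j\in Y^{j+1}*\Sigma\mathcal I$. Therefore
$$\Sigma^jP\in Y^j*\Sigma\mathcal I*\cdots*\Sigma^j\mathcal I\subseteq\mathcal W\qquad(0\le j\le m).$$
Since $\mathcal W$ is extension-closed, we obtain
$$\boxed{\ \mathcal P_{[m]}\subseteq\mathcal W.\ }\tag{4}$$

If $X\in\mathcal E_d$, then $\Sigma X\in\mathcal P_{[m]}$. So $X$ has a left $\mathcal I$-approximation, by (4) and Lemma 3(c).

If $X\in\mathcal E_m$, then $X\in\overline{\mathcal C}$, by (4) and Lemma 3(b).

Conversely, $\mathcal C\subseteq\mathcal P_{[m]}$ by (2). Let $X\in\overline{\mathcal C}$, say $X\oplus Z\in\mathcal C$ with $Z\in\mathcal C$. Then $X\in{}^\perp\mathcal I$. Choose a conflation $Z'\to P\to Z$ in $\mathcal C$ with $P\in\mathcal P$. Adding $X$ gives a triangle
$$Z'\to X\oplus P\to X\oplus Z\to\Sigma Z',$$
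so $X\oplus P\in\mathcal C$. As $X$ is the cone of the inclusion $P\to X\oplus P$, we get $X\in\mathcal C*\Sigma\mathcal P\subseteq\mathcal P_{[m]}$, using Lemma 1 and $m\ge1$. Thus $X\in\mathcal E_m$. ∎

**Proposition 5.** *Let $\mathcal I\subseteq\mathcal P$ be subcategories with $\mathcal P$ presilting and $\mathcal I$ covariantly finite in $\mathcal E_d$. Let $\mathcal Q$ and $\mathcal J$ consist of the summands in $\mathcal E_m$ of objects of $\mathcal P$ and of $\mathcal I$, respectively. Then $\mathcal E_m$ is $d$-Auslander, with projectives $\mathcal Q$ and projective-injectives $\mathcal J$. Moreover, $\mathcal Q$ is presilting and $\mathcal E_m(\mathcal Q,\mathcal J)=\mathcal E_m(\mathcal P,\mathcal I)$.*

*Proof.* The objects of $\mathcal Q$ are projective in $\mathcal E_m$ by (3). Those of $\mathcal J$ are also injective, since $\mathcal E_m\subseteq{}^\perp\mathcal I={}^\perp\mathcal J$. Also, $\mathcal Q\subseteq{}^\perp\mathcal P={}^\perp\mathcal Q$, so $\mathcal Q$ is presilting. By Lemma 2, each $Q\in\mathcal Q$ satisfies
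$$Q\oplus P\cong P'\qquad\text{for some }P,P'\in\mathcal P.\tag{5}$$

*Resolutions.* For $n\ge1$, an object $X\in\mathcal E_n$ has a triangle $X_1\to P_0\to X\to\Sigma X_1$ with $P_0\in\mathcal P$ and $X_1\in\mathcal P_{[n-1]}$. Both $\Sigma^{-1}X$ and $P_0$ lie in ${}^\perp\mathcal I$, so $X_1\in\mathcal E_{n-1}$. Iterating from $n=m$ gives (2). If $X$ is projective, the first conflation splits, so $X\in\mathcal Q$.

*Coresolutions.* Suppose that $Y\in{}^\perp\mathcal I$ and that $Y\to I$ is a left $\mathcal I$-approximation. Then its cone $Y'$ lies in ${}^\perp\mathcal I$. Indeed, for $I'\in\mathcal I$ and $i\ge1$, the sequence
$$\operatorname{Hom}(I,\Sigma^{i-1}I')\to\operatorname{Hom}(Y,\Sigma^{i-1}I')\to\operatorname{Hom}(Y',\Sigma^iI')\to0$$
is exact. Its first map is onto for $i=1$, and its second term vanishes for $i\ge2$.

Let $Y^0=Q\in\mathcal Q$, and choose $P,P'$ as in (5). A left $\mathcal I$-approximation of $P'$ restricts to a left $\mathcal I$-approximation $f\colon Q\to I^0$. The cone $Y^1$ of $f$ is also the cone of $f\oplus1_P\colon P'\to I^0\oplus P$. Hence $Y^1\in\mathcal E_1$.

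Given $Y^j\in\mathcal E_j$ with $1\le j\le d$, choose a left $\mathcal I$-approximation $Y^j\to I^j$. Its cone $Y^{j+1}$ lies in $(\mathcal I*\Sigma\mathcal P_{[j]})\cap{}^\perp\mathcal I\subseteq\mathcal E_{j+1}$. This gives (1). If $Q$ is injective, the first conflation splits, so $Q\in\mathcal J$.

*The last equality.* The split triangles $P\to P'\to Q$ and $Q\to P'\to P$ given by (5) show that $Q$ and $\Sigma Q$ both lie in $\mathcal P*\Sigma\mathcal P$. As $m\ge1$, it follows that $\Sigma^j\mathcal Q\subseteq\mathcal P_{[m]}$ for $0\le j\le m$. So $\mathcal Q_{[m]}=\mathcal P_{[m]}$ by Lemma 1. Now intersect with ${}^\perp\mathcal J={}^\perp\mathcal I$. ∎

## 4. Proof of the theorem

**Step 1: pairs.** Let $x=(\mathcal P,\mathcal I)$ be a $d$-cluster tilting pair. Since $\mathcal P$ is connective, its image in $H^0(\operatorname{pretr}(\mathcal P))$ is presilting. By Proposition 5 and (F1), $\Psi(x)$ is a connective $d$-Auslander exact dg category, and
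$$\Phi\Psi(x)=(\tau_{\le0}\mathcal Q_x,\tau_{\le0}\mathcal J_x).$$
This pair is quasi-equivalent to $(\mathcal Q_x,\mathcal J_x)$, because $H^0(\mathcal Q_x)$ is presilting. The last equality of Proposition 5 and (F3) give
$$\mathcal A^{(m)}_{\Phi\Psi(x)}\simeq\mathcal A^{(m)}_{(\mathcal Q_x,\mathcal J_x)}\simeq\mathcal A^{(m)}_x.\tag{6}$$

For $d$-cluster tilting pairs $x$ and $y$, we claim that
$$x\sim y\iff\mathcal A_x^{(m)}\simeq\mathcal A_y^{(m)}.\tag{7}$$
The forward implication follows from (6) and (F3). Conversely, a quasi-equivalence $\mathcal A_x^{(m)}\simeq\mathcal A_y^{(m)}$ preserves $H^1$ of Hom complexes, which is $\mathbb E$. So it matches the projectives and matches the projective-injectives. By Proposition 5, it restricts to $\mathcal Q_x\simeq\mathcal Q_y$ and $\mathcal J_x\simeq\mathcal J_y$.

**Step 2: categories.** Let $\mathcal A$ be a connective $d$-Auslander exact dg category, and let $\mathcal C$ be the essential image of $H^0(\mathcal A)$ in $\mathcal D^b(\mathcal A)$. For $i\ge1$ we have $\mathbb E^i(P,-)=0$ when $P$ is projective and $\mathbb E^i(-,I)=0$ when $I$ is injective. So by (F2), $\mathcal C$ satisfies the hypotheses of Proposition 4.

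The morphism $F$ is quasi-fully faithful on the projectives of $\mathcal A$. In degrees $\le0$ this is (F2), and in positive degrees both cohomologies vanish. Proposition 4 and (F3) now show that $\Phi(\mathcal A)$ is $d$-cluster tilting and that
$$\overline{\mathcal A}\simeq\mathcal A^{(m)}_{\Phi(\mathcal A)}.\tag{8}$$

**Step 3: the bijection.** For connective $d$-Auslander exact dg categories $\mathcal A$ and $\mathcal B$, (8) and (7) give
$$\mathcal A\sim\mathcal B\iff\mathcal A^{(m)}_{\Phi(\mathcal A)}\simeq\mathcal A^{(m)}_{\Phi(\mathcal B)}\iff\Phi(\mathcal A)\sim\Phi(\mathcal B).$$
So $\Phi$ is well defined and injective on equivalence classes. For any $d$-cluster tilting pair $x$, the pair $\Phi\Psi(x)$ is $d$-cluster tilting by Step 2, and $\Phi\Psi(x)\sim x$ by (6) and (7). Hence $\Phi$ is bijective, and $\Psi$ induces its inverse. ∎

## 5. Two remarks

**Exact quasi-equivalences.** One may instead define $\mathcal A\sim\mathcal B$ by requiring an exact quasi-equivalence between $\overline{\mathcal A}$ and $\overline{\mathcal B}$, or between their truncations $\tau_{\le0}$; compare [C5, Definition 5.2]. The proof covers these definitions too. The quasi-equivalences constructed in (6)–(8) are restrictions of quasi-fully faithful morphisms of pretriangulated dg categories, so they are exact. The converse in (7) uses only that $\mathbb E$ is preserved and that $\mathcal Q_x$ and $\mathcal Q_y$ are connective.

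**The Auslander–Gorenstein case.** The proof of (4) does not use the bound on global dimension. Drop that bound, and let $\mathcal K$ be the class of $m$-th syzygies in $\mathcal C$. The rotation used for (4) gives
$$\Sigma^j\mathcal K\subseteq\mathcal C*\Sigma\mathcal P*\cdots*\Sigma^j\mathcal P\subseteq\mathcal W\qquad(0\le j\le m),$$
so $\mathcal K_{[m]}\subseteq\mathcal W$. By Lemma 3, $\mathcal I$ is covariantly finite in $\mathcal K_{[d]}\cap{}^\perp\mathcal I$, and $\mathcal K_{[m]}\cap{}^\perp\mathcal I\subseteq\overline{\mathcal C}$. These are the analogues of (A) and (B) that are proved by induction in [C3, §2].

## References

[AB] M. Auslander, R.-O. Buchweitz, *The homological theory of maximal Cohen–Macaulay approximations*, Mém. Soc. Math. France 38 (1989).

[AI] T. Aihara, O. Iyama, *Silting mutation in triangulated categories*, J. Lond. Math. Soc. (2) 85 (2012), 633–668.

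[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BK] A. Bondal, M. Kapranov, *Enhanced triangulated categories*, Mat. Sb. 181 (1990).

[Bo] M. Bondarko, *Weight structures vs. t-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)*, arXiv:0704.4003.

[C1] X. Chen, *Auslander–Iyama correspondence for exact dg categories*, arXiv:2308.08519.

[C2] X. Chen, *0-Auslander correspondence*, arXiv:2306.15958.

[C3] X. Chen, *Iyama–Solberg correspondence for exact dg categories*, arXiv:2401.02064.

[C4] X. Chen, *On exact dg categories*, arXiv:2306.08231.

[C5] X. Chen, *Exact dg categories II: The embedding theorem*, arXiv:2406.11226.

[FGPPP] X. Fang, M. Gorsky, Y. Palu, P.-G. Plamondon, M. Pressland, *Extriangulated ideal quotients, with applications to cluster theory and gentle algebras*, preprint, 2023.

[GNP] M. Gorsky, H. Nakaoka, Y. Palu, *Positive and negative extensions in extriangulated categories*, preprint, 2021.

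[I] O. Iyama, *Auslander correspondence*, Adv. Math. 210 (2007), 51–82.

[IY] O. Iyama, D. Yang, *Silting reduction and Calabi–Yau reduction of triangulated categories*, arXiv:1408.2678.

[NP] H. Nakaoka, Y. Palu, *Extriangulated categories, Hovey twin cotorsion pairs and model structures*, Cah. Topol. Géom. Différ. Catég. 60 (2019).

[S] L. Silberberg, *Extriangulated ideal quotients and $d$-Auslander categories*, arXiv:2607.07211.
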